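\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\title[Weighted central limit theorems without GRH]{Weighted central limit theorems without GRH for almost all prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under GRH, Bui, Evans, Lester and Pratt proved a weighted central limit theorem for the pair $L(\frac12,f\otimes\chi)$, $L(\frac12,g\otimes\chi)$, as $\chi$ runs over the characters modulo a prime $q$, with error $O((\log\log q)^{-1/2+\varepsilon})$. We prove their theorem unconditionally for almost all primes, with the smaller error $O(\log\log\log q/\sqrt{\log\log q})$. For all primes we obtain the error $O(1/\sqrt{\log\log q})$, under GRH for the pair and unconditionally for a single Dirichlet or modular $L$-function. For a nonnegative weight we show that this rate cannot be improved.
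\end{abstract}

\maketitle

\section{Introduction}

Selberg \cite{Sel} showed that $\log|\zeta(\frac12+it)|$, for $t\in[T,2T]$, is asymptotically normal with mean $0$ and variance $\frac12\log\log T$. Keating and Snaith \cite{KS} conjectured similar laws for central values in families. For twists by the characters modulo $q$ the conjecture is open, because we cannot exclude that many central values are zero or abnormally small.

Bui, Evans, Lester and Pratt \cite{BELP} avoided this obstacle by weighting each character with a mollified central value. Their theorem for Dirichlet $L$-functions is unconditional. Their joint theorem for the twists of two newforms depends on the Generalized Riemann Hypothesis (GRH), which supplies bounds for higher moments of the weight.

We keep their weights and strengthen both theorems. We remove GRH from the joint theorem for almost all prime moduli, and we remove the $\varepsilon$ from the rate of convergence.

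\subsection{Main Results}
Let $q$ be a large prime and let $\E_q$ be the average over the non-principal characters $\chi$ modulo $q$. A weight $W(\chi)$ defines the complex measure
\[
\mu_W(\mathcal A)=\E_q(W\one_{\mathcal A})/\E_q(W).
\]
Fix distinct holomorphic newforms $f,g$ of weight $\kappa$ on $\Gamma_0(N)$, with normalized Hecke eigenvalues $\lambda_f(n),\lambda_g(n)$. The letter $h$ stands for $f$, $g$ or $\zeta$. We put $L_h=L(\frac12,h\otimes\chi)$ for $h=f,g$, and $L_\zeta=L(\frac12,\chi)$, $\lambda_\zeta(n)=1$.

We recall the mollifiers of \cite{BELP}. Fix a large constant $c_0>N$ and then a sufficiently small $\eta>0$. Put
\[
\theta_j=\frac{\eta e^j}{(\log\log q)^5},\qquad \ell_j=2\lfloor\theta_j^{-3/4}\rfloor\qquad(0\le j\le J),
\]
where $\eta\le\theta_J\le e\eta$. Let $y=q^{\theta_0}$, $x=q^{\theta_J}$, $I_0=(c_0,y]$ and $I_j=(q^{\theta_{j-1}},q^{\theta_j}]$. Let $a_\zeta(p)=1$, and $a_h(p)=\lambda_h(p)p^{-1/\log x}(1-\frac{\log p}{\log x})$ for $h=f,g$. With $E_\ell(z)=\sum_{n\le\ell}z^n/n!$ define
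\[
P_{h,j}=\sum_{p\in I_j}\frac{a_h(p)\chi(p)}{\sqrt p},\qquad M_{h,j}=E_{\ell_j}(-P_{h,j}),\qquad M_h=\prod_{j=0}^JM_{h,j},
\]
and $U_h=L_hM_h$. The weights in \cite{BELP} are $U_\zeta$ and $U_f\overline{U_g}$.

Write $\mathcal Y_h=\log|L_h|/\sqrt{\frac12\log\log q}$ and let $\mathcal G$ be the standard Gaussian measure. Taking suprema over intervals, we set
\[
\Delta_{f,g}(q)=\sup_{I,I'}\big|\mu_{U_f\overline{U_g}}(\mathcal Y_f\in I,\ \mathcal Y_g\in I')-\mathcal G(I)\mathcal G(I')\big|,
\]
\[
\Delta_h(q)=\sup_I|\mu_{U_h}(\mathcal Y_h\in I)-\mathcal G(I)|,\qquad
\Delta_f^+(q)=\sup_I|\mu_{|U_f|^2}(\mathcal Y_f\in I)-\mathcal G(I)|.
\]
In this section implied constants may depend on $f,g,c_0,\eta$.

Theorem 1.4 of \cite{BELP} states that $\Delta_{f,g}(q)\ll_\varepsilon(\log\log q)^{-1/2+\varepsilon}$, provided that GRH holds and $\eta$ is small in terms of $\varepsilon$. Our first result is unconditional.

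\begin{theorem}\label{thm:A}
Let $Q$ be large and $K\ge\log\log\log Q$. For all but $O(e^{-K}Q/\log Q)$ primes $q\in(Q,2Q]$ we have
\[
\Delta_{f,g}(q)+\Delta_f^+(q)\ll\frac{K}{\sqrt{\log\log q}}.
\]
\end{theorem}

The smallest $K$ already gives a set of primes of density one. The choice $K=(\log\log Q)^\varepsilon$ recovers the conditional estimate of \cite{BELP} outside a proportion $O(\exp(-(\log\log Q)^\varepsilon))$ of the primes. Under GRH both the factor $K$ and the exceptional set disappear.

\begin{theorem}\label{thm:B}
Assume the Riemann Hypothesis for $L(s,f\otimes\chi)$ and $L(s,g\otimes\chi)$, for all non-principal $\chi$ modulo $q$. Then
\[
\Delta_{f,g}(q)+\Delta_f^+(q)\ll\frac1{\sqrt{\log\log q}}.
\]
\end{theorem}

For $\Delta_\zeta(q)$, the proof of \cite[Theorem 1.2]{BELP} gives $O((\log\log q)^{-1/4+\varepsilon})$, and it is remarked there that the exponent $-\frac12+\varepsilon$ is attainable.

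\begin{theorem}\label{thm:C}
Unconditionally, for every large prime $q$,
\[
\Delta_\zeta(q)+\Delta_f(q)\ll\frac1{\sqrt{\log\log q}}\qquad\text{and}\qquad\Delta_f^+(q)\gg\frac1{\sqrt{\log\log q}}.
\]
\end{theorem}

Thus Theorem \ref{thm:B} gives the exact order of $\Delta_f^+(q)$, and Theorem \ref{thm:A} gives it up to a factor $\log\log\log q$. Two questions remain. We have not been able to remove GRH from the joint theorem for \emph{every} prime, and we prove no lower bound for the complex weights.

\subsection{Applications}
The next statement is an unconditional substitute for \cite[Corollary 1.5]{BELP}, where a positive proportion is obtained under GRH.

\begin{corollary}\label{cor:A}
There is an absolute constant $C$ with the following property. Fix $b>0$. For almost all primes $q$, there are $\gg_b q(\log\log q)^{-C}$ characters for which $|L_f|$ and $|L_g|$ both exceed $\exp(b\sqrt{\log\log q})$. There are as many for which both are nonzero and less than $\exp(-b\sqrt{\log\log q})$.
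\end{corollary}

We also sharpen \cite[Corollary 1.7]{BELP}, which requires $\Lambda\ge(\log\log q)^\varepsilon$ and gives the proportion $(\Lambda/\sqrt{\log\log q})^{1+\varepsilon}$. We obtain the order of magnitude expected there, and $\Lambda$ may be bounded.

\begin{corollary}\label{cor:B}
Under the hypothesis of Theorem \ref{thm:B} there is a constant $\Lambda_0$ such that, for $\Lambda_0\le\Lambda\le\sqrt{\log\log q}$,
\[
\#\{\chi\ne\chi_0: L_g\neq0,\ e^{-\Lambda}\le|L_f/L_g|\le e^\Lambda\}\gg\frac{q\Lambda}{\sqrt{\log\log q}}.
\]
\end{corollary}

\subsection{Discussion of past work}
Radziwi{\l}{\l} and Soundararajan gave general methods for unweighted Gaussian upper bounds \cite{RS1} and conditional lower bounds \cite{RS2}. The closest results to ours are those of \cite{BELP} and of Bui, Florea and Milinovich \cite{BFM}. The latter treat four Dirichlet $L$-functions, again under GRH and with error $O((\log\log q)^{-1/2+\varepsilon})$. As in \cite{BELP}, we compare with a random model, and our deepest input is the twisted second moment of Blomer, Fouvry, Kowalski, Michel, Mili\'cevi\'c and Sawin \cite{BFK}.

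Several other ideas are borrowed. Arguin, Bourgade and Radziwi{\l}{\l} \cite{ABR} used Dirichlet polynomials to confine a sum over primes to a short interval. Hagen and Heap \cite{HH} developed this for moderate deviations in Selberg's theorem, and the polynomials in our Lemmas \ref{lem:conc} and \ref{lem:step} are close to those in their Lemmas 2 and 6. Splitting at the first large block of primes is due to Harper \cite{Har}, and adding a high power to a truncated exponential follows \cite{RS1}. In Section \ref{sec:tail} we use Wolke's large sieve for prime moduli \cite{Wol}, and Ramar\'e's identity in the manner of Matom\"aki and Radziwi{\l}{\l} \cite{MR}.

\subsection{Outline of the proof}
Roughly speaking, $\log|L_f|=S_f+\log|U_f|$, where $S_f$ is a sum over primes with standard deviation $\sigma\sim\sqrt{\frac12\log\log q}$. If $S_f$ is at distance $d$ from an endpoint of the interval, the second term matters only when $|\log|U_f||\ge d$. We show that a unit interval of values of $S_f$ has weighted measure $O(1/\sigma)$, even after inserting further polynomial factors. These factors make the sum over $d$ converge, and give the error $O(1/\sigma)$.

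For the weight $U_f\overline{U_g}$ we must also show that very large values of $|U_f|$ carry a negligible part of its second moment. On average over $q\in(Q,2Q]$, the large sieve controls the fourth moment of a polynomial of length $Q^{1-\epsilon}$, whereas our approximate functional equation has length $Q^{1+2\epsilon}$. From most of the longer terms we extract a prime factor exceeding $Q^{3\epsilon}$, which yields a third moment bound. The terms with no such factor are small in mean square.

\subsection{Organization of the paper}
Section \ref{sec:model} transfers averages over characters to a random model, which we evaluate in Section \ref{sec:random}. In Section \ref{sec:proofs} we deduce the theorems and corollaries, using a tail bound that is proved in Section \ref{sec:tail}.

\section{Reduction to a random model}\label{sec:model}

In Sections \ref{sec:model} and \ref{sec:random}, implied constants may depend on $f,g,c_0$, but not on $\eta$ unless this is indicated. We take $q$ large in terms of $\eta$. Put
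\[
\sigma^2=\tfrac12\log\log x,\qquad S_{h,j}=\re P_{h,j},\qquad S_h=\sum_{j=0}^JS_{h,j}.
\]
The letter $S$ denotes any one of $S_\zeta,S_f,S_g,S_f-S_g$, and $S_j$ is its part coming from $I_j$. We use Deligne's bound $|\lambda_h(n)|\le\tau(n)$, the estimate $a_h(p)=\lambda_h(p)+O(\log p/\log x)$, and the following consequence of the prime number theorem for Rankin--Selberg $L$-functions (see \cite[Corollary 2.15]{BFK}):
\begin{equation}\label{eq:pnt}
\sum_{p\le t}\frac{\lambda_h(p)\lambda_{h'}(p)}p=\one_{h=h'}\log\log t+O(1).
\end{equation}
Note that $\ell_0\gg(\log\log q)^3$, that $\ell_j\ge(e\eta)^{-3/4}e^{3(J-j)/4}$, and that $\sum_{p\in I_j}1/p\ll1$ for $j\ge1$.

\subsection{The random model}
Let $X(p)$ be independent random variables, uniform on the unit circle, and extend $X$ completely multiplicatively. We write $\E$ for the expectation and $\|\cdot\|_k$ for the $L^k$ norm. A function of the $\chi(p)$ and the same function of the $X(p)$ are denoted by the same symbol. For real functions $\varphi_p$ of mean zero and complex numbers $b_p$, Hoeffding's lemma and the multinomial theorem give
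\begin{gather}
\E\exp\Big(\sum_p\varphi_p(X(p))\Big)\le\exp\Big(\frac12\sum_p\|\varphi_p\|_\infty^2\Big),\label{eq:hoeff}\\
\E\Big|\sum_pb_pX(p)\Big|^{2k}\le k!\Big(\sum_p|b_p|^2\Big)^k.\label{eq:mom}
\end{gather}

A \emph{short polynomial} is a linear combination of monomials $X(a)\overline{X(b)}$, where $a,b$ are coprime, have all their prime factors in $(c_0,x]$, and are at most $q^{C\eta^{1/4}}$ for an absolute constant $C$. Since $\sum_j\ell_j\theta_j\le12\eta^{1/4}$, the mollifiers are short. Only finitely many constants $C$ occur, so we may assume that always $a,b\le q^{1/10000}$. By $D\ge0$ we mean nonnegativity for all values of the $X(p)$. Put
\[
\cL_h(s)=\prod_{p\le x}\sum_{k\ge0}\frac{\lambda_h(p^k)X(p)^k}{p^{k(1/2+s)}}.
\]
Let $\varepsilon(h)=\pm1$ be the root number of $h$, and let $d_\zeta=1$, $d_f=d_g=2$.

\begin{lemma}\label{lem:twist}
For every short polynomial $D$, the following hold with an error $O(q^{-1/200}\E|D|)$:
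\begin{align*}
\E_q(L_hD)&=\E(\cL_h(0)D),\\
\E_q(L_f\overline{L_g}D)&=Z_{f,g}\,\E\Big(\big(\cL_f(0)\overline{\cL_g(0)}+\varepsilon(f)\varepsilon(g)\cL_g(0)\overline{\cL_f(0)}\big)D\Big),\\
\E_q(|L_h|^2D)&=\Res_{s=0}\frac{q^{d_hs}Z_h(s)}{s^2\log x}\,\E\big(\cL_h(s)\overline{\cL_h(\bar s)}D\big).
\end{align*}
Here $Z_{f,g}$ and $Z_h$ do not depend on $D$, $|Z_{f,g}|\asymp1$, and $Z_h$ is holomorphic with $|Z_h(s)|\asymp1$ for $|s|\le1/\log x$.
\end{lemma}

\begin{proof}
There are at most $q^{1/5000}$ monomials in $D$, and each coefficient is bounded by $\E|D|$. So it suffices to treat $D=X(a)\overline{X(b)}$ with an error $O(q^{-1/150})$.

For the first formula use the approximate functional equation \cite[Theorem 5.3]{IK} with dual length $q^{1/2}$. Over the characters of either parity, the average of the root number times $\chi(n)$ is $O(q^{-1/2})$; for $h=f,g$ this is Weil's bound. Hence the dual sum contributes $O(q^{-1/5})$. By orthogonality the other sum contributes $\one_{a=1}\lambda_h(b)/\sqrt b+O(q^{-1/5})$, as required.

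Now let $h,h'\in\{f,g\}$ or $h=h'=\zeta$. Then
\[
\E_q(L_h\overline{L_{h'}}D)=\mathcal R_{h,h'}+\varepsilon(h)\varepsilon(h')\mathcal R_{h',h}+O(q^{-1/150}),
\]
\[
\mathcal R_{h,h'}=\frac1{2\pi i}\int_{(2)}\sum_{am=bn}\frac{\lambda_h(m)\lambda_{h'}(n)}{(mn)^{1/2+s}}\,q^{d_hs}\gamma_h(s)\frac{ds}s.
\]
Here $\gamma_\zeta$ and $\gamma_f=\gamma_g$ are fixed functions, holomorphic and rapidly decaying in $-\frac14\le\re s\le2$, and nonzero at $0$. For cusp forms, equal or not, this is \cite[Theorem 5.1]{BFK}, whose error term is $O(\max(a,b)^{3/2}q^{-1/144+\varepsilon})$. For $\zeta$ it follows from the approximate functional equation as in \cite{IS}, since the off-diagonal terms with $mn\le q^{1+\varepsilon}$ are trivially $O(q^{-1/3})$.

The Dirichlet series in $\mathcal R_{h,h'}$ is $\sum_n\lambda_h(n)\lambda_{h'}(n)n^{-1-2s}$ times a product over $p\mid ab$. As $c_0$ is large, this product is holomorphic and bounded for $\re s\ge-\frac18$. Moving the contour to $\re s=-\frac18$ leaves the residue at $0$ and an error $O(q^{-1/8})$. The series also equals
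\[
\mathcal Z_{h,h'}(s)\,\E\big(\cL_h(s)\overline{\cL_{h'}(\bar s)}D\big),\qquad
\mathcal Z_{h,h'}(s)=\sum_{p\mid n\Rightarrow p>x}\frac{\lambda_h(n)\lambda_{h'}(n)}{n^{1+2s}}.
\]
At $s=0$ the full Rankin--Selberg series has a simple pole if $h=h'$, and is finite and nonzero otherwise. By \eqref{eq:pnt}, for $|s|\le1/\log x$ the product of its Euler factors with $p\le x$ has modulus $\asymp\log x$ or $\asymp1$ respectively. So we may take $Z_{f,g}=\gamma_f(0)\mathcal Z_{f,g}(0)$ and $Z_h(s)=2\gamma_h(s)\mathcal Z_{h,h}(s)s\log x$.
\end{proof}

\subsection{Preliminary lemmas}
We call a random variable $Y$ \emph{tame} if, for every fixed $k\ge1$ and each choice of $S$,
\[
\E|Y|^k\ll_k1\qquad\text{and}\qquad\sup_{a\in\mathbb R}\E\big(|Y|^k\one_{|S-a|\le1}\big)\ll_k\frac1\sigma.
\]
By H\"older's inequality, sums and products of boundedly many tame variables are tame, as are averages of uniformly tame variables. Summing over unit intervals, we see that a tame $Y$ satisfies
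\begin{equation}\label{eq:tame}
\E\Big(\frac{|Y|}{1+(S-a)^2}\Big)\ll\frac1\sigma.
\end{equation}
With $R_j=\sum_h|P_{h,j}|$ define
\[
\Theta=\prod_{j=0}^J(1+2e^{-\ell_j+30R_j}),\qquad
\Upsilon=1+1800\sum_h\sum_{j=0}^J\frac{|P_{h,j}|^2}{\ell_j}.
\]

\begin{lemma}\label{lem:tame}
The following are tame:
\begin{enumerate}
\item $\sum_p\varphi_p(X(p))$ and its exponential, if the $\varphi_p$ are real with mean zero and $\sum_p\|\varphi_p\|_\infty^2\ll1$;
\item any $Y$ which depends only on primes $p>y$ and has $\|Y\|_k\ll_k1$ for all $k$;
\item $\Theta$ and $\Upsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Tilt the probability measure by $\exp(k\sum_p\varphi_p)$, whose mean is $O_k(1)$ by \eqref{eq:hoeff}. The $X(p)$ remain independent, with densities $\gg_k1$. For the uniform law, $|\E e^{it\re X(p)}|\le1-t^2/8$ when $|t|\le1$. So by \eqref{eq:pnt} the tilted characteristic functions of $S_0$ and $S$ have modulus at most $\exp(-c_ku^2\sigma^2)$ for $|u|\le1$, with $c_k>0$. Esseen's inequality \cite{Ess} states that the probability of an interval of length $2$ is $\ll$ the integral of this modulus over $[-1,1]$, which is $O_k(1/\sigma)$. Hence the exponential is tame. For the sum use $|t|\le e^t+e^{-t}$.

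(2) Condition on the primes $p>y$ and apply the bound just proved for $S_0$.

(3) By \eqref{eq:hoeff}, $\E e^{kR_j}\ll_k1$ for $j\ge1$. By independence and (2), the parts of $\Theta$ and $\Upsilon$ with $j\ge1$ are tame. Also $\E e^{kR_0}\le(\log q)^{O_k(1)}$ and $\|R_0\|_k\ll_k\sigma$. So $e^{-\ell_0+30R_0}$ and $R_0^2/\ell_0$ have all their $L^k$ norms $O_k(1/\sigma)$, and are tame too.
\end{proof}

A truncated exponential has zeros, so we work with a majorant of $|M_h|^2$. Define
\[
\cN_{h,j}=|M_{h,j}|^2+|10P_{h,j}/\ell_j|^{2\ell_j},\qquad\cN_h=\prod_{j=0}^J\cN_{h,j},
\]
\[
V_h=(\eta\cN_h)^{1/2}|L_h|,\qquad\omega=1+V_\zeta^2+V_f^2+V_g^2.
\]
The polynomials $\cN_h$ and $\Upsilon$ are short, and trivially $\cN_h\le q^{1/1000}$.

\begin{lemma}\label{lem:major}
For all $z\in\mathbb C$, all $\ell\ge1$ and all values of the $X(p)$,
\begin{gather}
|e^zE_\ell(-z)-1|\le e^{-\ell+5|z|},\label{eq:trunc}\\
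e^{S_{h,j}}\cN_{h,j}^{1/2}\le1+2e^{-\ell_j+30|P_{h,j}|},\label{eq:Nj}\\
|S_h+\tfrac12\log\cN_h|\le\Upsilon.\label{eq:logN}
\end{gather}
Moreover $|\cL_h(s)|\cN_h^{1/2}$ is tame, uniformly for $|s|\le1/\log x$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:trunc} is at most $e^{2|z|}|z|^{\ell+1}/(\ell+1)!$. The inequalities $(t/n)^n\le t^n/n!\le e^{-n+et}$ now give \eqref{eq:trunc} and \eqref{eq:Nj}.

Let $z=P_{h,j}$, $\ell=\ell_j$ and $t=S_{h,j}+\frac12\log\cN_{h,j}$. By \eqref{eq:Nj} we have $t\le2e^{-\ell/2}$ if $|z|\le\ell/60$, and $t\le30|z|\le1800|z|^2/\ell$ otherwise. By \eqref{eq:trunc} we have $t\ge-2e^{-\ell/2}$ if $|z|\le\ell/10$. Otherwise $\cN_{h,j}\ge1$, so $t\ge-|z|\ge-10|z|^2/\ell$. Summing over $j$ gives \eqref{eq:logN}.

Finally $|\cL_h(s)|\cN_h^{1/2}\le\Theta|\cL_h(s)|e^{-S_h}$, and $\log|\cL_h(s)|-S_h=\sum_{p\le x}\varphi_p(X(p))$ with $\varphi_p\ll\frac1p+\frac{\log p}{\sqrt p\log x}$ of mean zero. Apply Lemma \ref{lem:tame}.
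\end{proof}

\begin{lemma}\label{lem:dom}
There is a tame $\Omega\ge0$ such that $\E_q(\omega D)\ll\E(\Omega D)$ for every short polynomial $D\ge0$.
\end{lemma}

\begin{proof}
Orthogonality and positivity give $\E_qD\ll\E D$. Apply the last formula of Lemma \ref{lem:twist} to $\cN_hD$, and write the residue as an integral over $|s|=1/\log q$. Since $\log q/\log x\le1/\eta$, we may take for $\Omega$ the mean of $1+\sum_h|\cL_h(s)|^2\cN_h$ over this circle.
\end{proof}

\subsection{Prime sums in short intervals}
Put $r_j(u)=E_{\ell_j}(iuS_j)e^{-iuS_j}$. Then $r_j(0)=1$ and $r_j'(u)=-iS_j(iuS_j)^{\ell_j}e^{-iuS_j}/\ell_j!$. In the submultiplicative norm $\|r\|_*=\sum_{n=0}^3\max_{u\in[-1,1]}|r^{(n)}(u)|/n!$ we therefore have, as $\ell_j$ is even and large,
\begin{equation}\label{eq:rho}
\|r_j-1\|_*\le\rho_j:=\frac{3\ell_j^2S_j^{\ell_j}(1+S_j^2)^2}{\ell_j!}\le e^{-\ell_j+10|S_j|}.
\end{equation}
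The last step uses $t^\ell/\ell!\le e^{-2\ell+e^2t}$ and $1+t^2\le e^t$ for $t\ge0$. Thus $\rho_S=\prod_j(1+\rho_j)$ is a short polynomial, and it is tame because $1\le\rho_S\le\Theta$.

\begin{lemma}\label{lem:conc}
Let $Y\ge0$ be a tame short polynomial. Uniformly for $a\in\mathbb R$,
\[
\E_q\Big(\frac{\omega Y}{1+(S-a)^2}\Big)\ll\frac1\sigma.
\]
\end{lemma}

\begin{proof}
It is enough to show that $\E_q(\omega Y\one_{|S-a|\le1})\ll1/\sigma$. For $1\le j\le J+1$ write $S_{<j}=\sum_{m<j}S_m$, $S_{\ge j}=S-S_{<j}$ and
\[
F_j(a)=\int_{-1}^1e^{-iua}\prod_{m<j}E_{\ell_m}(iuS_m)\,du=\int_{-1}^1e^{iu(S_{<j}-a)}\prod_{m<j}r_m(u)\,du.
\]
Integration by parts gives $F_j(a)\ll\rho_S/(1+|S_{<j}-a|)$. If $|S_m|\le\ell_m/20$ for all $m<j$, then $|\prod_{m<j}r_m-1|\le\frac14$ by \eqref{eq:rho}. If also $|S_{<j}-a|\le1$, it follows that $|F_j(a)|\ge2\sin1-\frac12>1$.

Put $B_j=(1+S_{\ge j}^2)S_j^2/\ell_j^2$ for $1\le j\le J$, and $B_{J+1}=1$. Consider the short polynomial
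\[
D=\frac{S_0^2}{\ell_0^2}+\sum_{j=1}^{J+1}B_j\sum_{n\in\mathbb Z}\frac{|F_j(a+n)|^2}{1+n^2}\ge0.
\]
We claim that $D\gg1$ when $|S-a|\le1$. Let $j$ be the first index with $|S_j|>\ell_j/20$, and $j=J+1$ if there is none. If $j=0$ the first term suffices. Otherwise let $n$ be an integer nearest to $S_{<j}-a$. Then $|F_j(a+n)|>1$ and $1+n^2\ll1+S_{\ge j}^2\ll B_j$, which proves the claim.

The sum over $n$ in $D$ is always
\[
\ll\frac{\rho_S^2}{1+(S_{<j}-a)^2}\ll\frac{\rho_S^2(1+S_{\ge j}^2)}{1+(S-a)^2}.
\]
The variable $\sum_{j\ge1}B_j(1+S_{\ge j}^2)$ depends only on primes $p>y$. By \eqref{eq:mom} its $L^k$ norm is $\ll_k1+\sum_j(J-j+1)^2/\ell_j^2\ll1$, so it is tame. Also $\|S_0^2/\ell_0^2\|_2\ll1/\sigma$. Hence \eqref{eq:tame} gives $\E(\Omega YD)\ll1/\sigma$, and Lemma \ref{lem:dom} finishes the proof.
\end{proof}

Fix a smooth, real, even function $\psi$ supported in $[-1,1]$ with $\psi(0)=1$. Put $\mathcal K(t)=\frac1{2\pi}\int\psi(u)e^{iut}du$ and
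\begin{equation}\label{eq:H}
\mathcal H(t)=\int_t^\infty\mathcal K(v)\,dv=\frac12-\frac1{2\pi}\,\mathrm{p.v.}\!\int\psi(u)e^{iut}\frac{du}{iu}=\one_{t\le0}+O\Big(\frac1{1+t^2}\Big).
\end{equation}

\begin{lemma}\label{lem:step}
For each $a\in\mathbb R$ there is a short polynomial $H_{S,a}$ such that, for all values of the $X(p)$,
\[
H_{S,a}=\one_{S\le a}+O\Big(\frac{\rho_S}{1+(S-a)^2}\Big).
\]
\end{lemma}

\begin{proof}
Define $H_{S,a}$ by replacing $e^{iuS}$ with $\prod_jE_{\ell_j}(iuS_j)$ in the principal value formula for $\mathcal H(S-a)$. With $r=\prod_jr_j$,
\[
H_{S,a}-\mathcal H(S-a)=-\frac1{2\pi}\int\psi(u)\frac{r(u)-1}{iu}e^{iu(S-a)}du.
\]
By \eqref{eq:rho}, the function $(r(u)-1)/u=\int_0^1r'(tu)\,dt$ and its first two derivatives are $O(\rho_S)$ on $[-1,1]$. Integrate by parts twice and use \eqref{eq:H}.
\end{proof}

\section{Computations in the random model}\label{sec:random}

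For $|s|\le1/\log x$ consider the following variables, which are tame by Lemma \ref{lem:major}:
\begin{align*}
\Xi_1&=\cL_h(0)M_h,&\Xi_2&=\cL_f(0)\overline{\cL_g(0)}M_f\overline{M_g},\\
\Xi_3(s)&=\cL_f(s)\overline{\cL_f(\bar s)}|M_f|^2,&\Xi_4&=\cL_g(0)\overline{\cL_f(0)}M_f\overline{M_g}.
\end{align*}
For $\mathbf u=(u_\zeta,u_f,u_g)\in\mathbb C^3$ write $\mathbf u\cdot\mathbf S=u_\zeta S_\zeta+u_fS_f+u_gS_g$ and $\mathbf u^2=u_\zeta^2+u_f^2+u_g^2$.

\begin{lemma}\label{lem:char}
Let $|u_\zeta|,|u_f|,|u_g|\le2$. For $n=1,2,3$,
\[
|\E(\Xi_ne^{i\mathbf u\cdot\mathbf S})|\asymp|e^{-\sigma^2\mathbf u^2/2}|.
\]
For $n=4$ the same holds with an extra factor $(\log x)^{-2}$ on the right.
\end{lemma}

\begin{proof}
The expectation is a product of one factor for the primes $p\le c_0$ and one for each $I_j$. The first is $1$ or a finite product of local Rankin--Selberg factors, so its modulus is $\asymp1$.

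Suppose first that every $M_{h,j}$ is replaced by $e^{-P_{h,j}}$. Then each prime $c_0<p\le x$ contributes
\[
\E\exp\Big(\frac{\alpha X(p)+\alpha'\overline{X(p)}}{\sqrt p}+\varphi_p\Big)=1+\frac{\alpha\alpha'}p+O(p^{-3/2}),
\]
where $\varphi_p=O(1/p)$ has mean zero and the constants are absolute. Put $t=u_\zeta+u_f\lambda_f(p)+u_g\lambda_g(p)$. Up to $O(\log p/\log x)$, both $\alpha$ and $\alpha'$ equal $it/2$ if $n\le3$, and they equal $it/2\pm(\lambda_g(p)-\lambda_f(p))$ if $n=4$. By \eqref{eq:pnt}, $\sum_p\alpha\alpha'/p=-\sigma^2\mathbf u^2/2+O(1)$, with an additional term $-2\log\log x$ if $n=4$. This gives the stated size.

The factor for $I_j$ just computed has modulus $\asymp1$ if $j\ge1$, and at least $(\log q)^{-O(1)}$ if $j=0$. By \eqref{eq:trunc}, \eqref{eq:hoeff} and H\"older's inequality, restoring the $M_{h,j}$ changes it by $O(e^{-\ell_j})$ and $O(e^{-\ell_0}(\log q)^{O(1)})$ respectively. The total effect is a factor $\prod_j(1+O(e^{-\ell_j/2}))$, which has modulus $\asymp1$ since $\eta$ is small.
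\end{proof}

From now on $W$ is one of the weights $U_h$, $U_f\overline{U_g}$, $|U_f|^2$. Define, respectively,
\[
\mathbf W=\Xi_1,\qquad Z_{f,g}(\Xi_2+\varepsilon(f)\varepsilon(g)\Xi_4),\qquad\Res_{s=0}\frac{q^{2s}Z_f(s)}{s^2\log x}\Xi_3(s).
\]
For short $D$, Lemma \ref{lem:twist} gives
\begin{equation}\label{eq:WD}
\E_q(WD)=\E(\mathbf WD)+O(q^{-1/250}\E|D|).
\end{equation}
By Lemma \ref{lem:char}, $|\E\mathbf W|\asymp1$ in the first two cases. In the third, Cauchy's estimate on $|s|=1/\log x$ gives $\E\mathbf W=2\theta_J^{-1}Z_f(0)\E\,\Xi_3(0)+O(1)$, so $|\E\mathbf W|\asymp1/\eta$. Since $|U_h|\le\eta^{-1/2}V_h$, for each $h$ occurring in $W$ we obtain
\begin{equation}\label{eq:Wbound}
|W/\E_qW|\ll_\eta\omega\min(1,V_h).
\end{equation}
For $W=|U_f|^2$ the constant is independent of $\eta$.

Put $\mathbf W^*=\mathbf W/\E\mathbf W$ and $G(\mathbf u)=e^{\sigma^2\mathbf u^2/2}\E(\mathbf W^*e^{i\mathbf u\cdot\mathbf S})$. Then $\mathbf W^*$ is tame, $G(\mathbf 0)=1$, and $G$ is holomorphic and bounded on the polydisc of Lemma \ref{lem:char}. In the third case this is seen by writing the residue as an integral over $|s|=1/\log q$. Let $\Phi$ be the standard normal distribution function.

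\begin{proposition}\label{prop:primes}
Uniformly for $a,b\in\mathbb R$,
\begin{align*}
\mu_W(S_f\le a,\ S_g\le b)&=\Phi(a/\sigma)\Phi(b/\sigma)+O_\eta(1/\sigma),\\
\mu_W(S_h\le a)&=\Phi(a/\sigma)+O_\eta(1/\sigma),\\
\mu_W(S_f-S_g\le a)&=\Phi\big(a/(\sqrt2\sigma)\big)+O_\eta(1/\sigma).
\end{align*}
For $W=|U_f|^2$ the constants are independent of $\eta$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:step} and \eqref{eq:H}, both $\one_{S_f\le a}\one_{S_g\le b}$ and $\mathcal H(S_f-a)\mathcal H(S_g-b)$ differ from the short polynomial $H_{S_f,a}H_{S_g,b}$ by
\[
\ll\rho_{S_f}\rho_{S_g}\Big(\frac1{1+(S_f-a)^2}+\frac1{1+(S_g-b)^2}\Big).
\]
We bound the effect of this error by \eqref{eq:Wbound} and Lemma \ref{lem:conc} for characters, and by \eqref{eq:tame} in the model. Together with \eqref{eq:WD} this gives
\[
\mu_W(S_f\le a,\ S_g\le b)=\E\big(\mathbf W^*\mathcal H(S_f-a)\mathcal H(S_g-b)\big)+O_\eta(1/\sigma).
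\]
Since $\mathcal H(S-a)=\int_{-\infty}^a\mathcal K(S-t)\,dt$, the main term is the integral over $t_1\le a/\sigma$, $t_2\le b/\sigma$ of
\[
\frac1{4\pi^2}\iint e^{-i(ut_1+vt_2)}e^{-(u^2+v^2)/2}G^\sharp(u/\sigma,v/\sigma)\,du\,dv,
\]
where $G^\sharp(u,v)=\psi(u)\psi(v)G(0,u,v)$. Replacing $G^\sharp$ by $1$ gives the Gaussian density. By Cauchy's estimate $G^\sharp$ has bounded derivatives of each order, and $G^\sharp(0,0)=1$. So $e^{-(u^2+v^2)/2}(G^\sharp(u/\sigma,v/\sigma)-1)$ and its derivatives of order at most $2$ have $L^2$ norm $O(1/\sigma)$. By Plancherel and Cauchy--Schwarz, its Fourier transform has $L^1$ norm $O(1/\sigma)$. This proves the first formula.

The other two follow from the same argument with a single polynomial $H_{S,a}$, restricting $\mathbf u$ to a coordinate axis or to the line $(0,u,-u)$. Dependence on $\eta$ enters only through \eqref{eq:Wbound}.
\end{proof}

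\section{Proofs of the theorems and corollaries}\label{sec:proofs}

Implied constants may now depend on $\eta$, unless we say otherwise. Characters with a vanishing central value have weight zero and may be ignored. Put $\beta=\frac12\log(1/\eta)$. By \eqref{eq:logN},
\begin{equation}\label{eq:logL}
\big|\log|L_h|-S_h-\beta-\log V_h\big|\le\Upsilon.
\end{equation}
For $h$ occurring in $W$ and $a\in\mathbb R$, let $d=|S_h+\beta-a|$ and
\[
\mathcal A_h(a)=\{d\le2\Upsilon\}\cup\{V_h\le e^{-d/2}\},\qquad\mathcal B_h(a)=\{V_h\ge e^{d/2}\}.
\]
It follows from \eqref{eq:logL} that
\begin{align}
\log|L_h|\le a<S_h+\beta&\quad\Longrightarrow\quad\chi\in\mathcal A_h(a),\label{eq:down}\\
S_h+\beta\le a<\log|L_h|&\quad\Longrightarrow\quad\chi\in\mathcal A_h(a)\cup\mathcal B_h(a).\label{eq:up}
\end{align}
On $\mathcal A_h(a)$ we have $\min(1,V_h)\ll\Upsilon^2/(1+d^2)$. So \eqref{eq:Wbound} and Lemma \ref{lem:conc} give
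\begin{equation}\label{eq:A}
|\mu_W|(\mathcal A_h(a))\ll1/\sigma,
\end{equation}
with a constant independent of $\eta$ when $W=|U_f|^2$.

\begin{lemma}\label{lem:reduce}
If $\Delta$ is the discrepancy attached to $W$ in Section 1, then
\[
\Delta\ll\frac1\sigma+\max_h\sup_a\E_q\big(|W|\one_{\mathcal B_h(a)}\big),
\]
where $h$ runs over the indices occurring in $W$.
\end{lemma}

\begin{proof}
By inclusion--exclusion and passage to limits, it suffices to treat conditions of the form $\log|L_h|\le a$. By \eqref{eq:down}--\eqref{eq:A}, each may be replaced by $S_h\le a-\beta$ within the stated error. Now apply Proposition \ref{prop:primes}. Removing the shift $\beta$, and replacing $\sigma$ by $\sqrt{\frac12\log\log q}$, changes $\Phi$ by $O(1/\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $W=U_h$, then $|W|\ll V_h\le\omega e^{-d/2}$ on $\mathcal B_h(a)$. Lemmas \ref{lem:conc} and \ref{lem:reduce} give the upper bound.

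Now let $W=|U_f|^2$, so that $\mu_W$ is a probability measure. By \eqref{eq:down}, \eqref{eq:A} and Proposition \ref{prop:primes}, there is a constant $C$ independent of $\eta$ such that
\[
\mu_W(\log|L_f|\le0)\le\Phi(-\beta/\sigma)+\frac C\sigma\le\frac12-\frac{\beta/3-C}\sigma.
\]
Since $\eta$ is sufficiently small, $\beta/3-C\ge1$. Hence $\Delta_f^+(q)\ge1/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $h\in\{f,g\}$ have Satake parameters $\alpha_1(p),\alpha_2(p)$. Under our hypothesis, Chandee's inequality \cite[Theorem 2.1]{Cha} (see also \cite[Section 5]{BELP}) reads
\[
\log|L_h|\le\re\sum_{p^n\le x}\frac{(\alpha_1(p)^n+\alpha_2(p)^n)\chi(p)^n}{np^{n(1/2+1/\log x)}}\,\frac{\log(x/p^n)}{\log x}+O\Big(\frac{\log q}{\log x}\Big).
\]
The right side is $S_h+Y_h+O(1)$, where $Y_h=\re\sum_{c_0<p\le\sqrt x}b_p\chi(p)^2/p$ with $|b_p|\le1$. This polynomial is short, and tame by Lemma \ref{lem:tame}(1). By \eqref{eq:logL},
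\begin{equation}\label{eq:grh}
\log V_h\le|Y_h|+\Upsilon+O(1).
\end{equation}
Therefore $\one_{\mathcal B_h(a)}\ll(Y_h^2+\Upsilon^2)/(1+d^2)$. Lemmas \ref{lem:conc} and \ref{lem:reduce} complete the proof.
\end{proof}

Let $\E_Q$ be the average of $\E_q$ over the primes $q\in(Q,2Q]$. The following estimate, proved in Section \ref{sec:tail}, takes the place of GRH.

\begin{proposition}\label{prop:tail}
There is an absolute constant $c>0$ such that, for $h\in\{f,g\}$, large $Q$ and $(\log\log Q)^3\le T\le(\log Q)^{1/10}$,
\[
\E_Q\big(V_h^2\one_{V_h>T^{100}}\big)\ll T^{-c}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lem:dom} gives $\E_q\omega\ll1$, so the discrepancies are bounded and we may assume $K\le\sqrt{\log\log Q}$. Take $T=e^{AK}$ with $A=\max(3,2/c)$. By Proposition \ref{prop:tail} and Markov's inequality, all but $O(e^{-K}Q/\log Q)$ primes satisfy $\E_q(V_h^2\one_{V_h>T^{100}})\le e^{-K}$ for $h=f,g$. For these primes Cauchy--Schwarz gives
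\begin{equation}\label{eq:large}
\E_q\big(|W|\one_{V_h>T^{100}}\big)\ll e^{-K/2}\ll1/\sigma.
\end{equation}
The remaining characters in $\mathcal B_h(a)$ have $d\le200AK$. They contribute $O(K/\sigma)$, by Lemma \ref{lem:conc} applied to $O(K)$ unit intervals. Now use Lemma \ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
Take $W=U_f\overline{U_g}$ and $K=\log\log\log Q$ in the last proof, so that $T=(\log\log Q)^A$. For non-exceptional $q$, each of the two sets in question has $\mu_W$-measure $\gg_b1$ in modulus. By \eqref{eq:large} this remains true after we discard the characters with $\max(V_f,V_g)>T^{100}$. On the others $|W|\ll T^{200}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Let $W=U_f\overline{U_g}$ and $\mathcal S=\{-\Lambda/2<S_f-S_g\le\Lambda/2\}$. If $\Lambda_0$ is large, Proposition \ref{prop:primes} gives $|\mu_W(\mathcal S)|\gg\Lambda/\sigma$. Discard from $\mathcal S$ the characters with $\Upsilon+|Y_f|+|Y_g|>K$ or $\min(V_f,V_g)<e^{-K}$. By \eqref{eq:Wbound} and Lemma \ref{lem:conc}, their $|\mu_W|$-measure is $O(K^{-2}\Lambda/\sigma)$. For a large constant $K$, what remains still has measure $\gg\Lambda/\sigma$ in modulus. On this set \eqref{eq:grh} gives $|W|\ll1$. Together with \eqref{eq:logL} it also gives $|\log|L_f/L_g||\le\Lambda/2+O(K)$, which is at most $\Lambda$ after increasing $\Lambda_0$.
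\end{proof}

\section{Upper bounds for large mollified values}\label{sec:tail}

We now prove Proposition \ref{prop:tail}. Write $\lambda=\lambda_h$ and $\langle F\rangle_k=(\E_Q|F|^k)^{1/k}$. For $F=\sum c_n\chi(n)$, the symbol $\|F\|_k$ still denotes the norm of $\sum c_nX(n)$.

\subsection{Preliminaries}
The next lemma is due to Wolke \cite{Wol}. We include the proof to make its uniformity clear.

\begin{lemma}\label{lem:wolke}
Let $(\log Q)^{-1/2}\le\epsilon\le\frac14$, and let $F=\sum_{n\le Q^{2-2\epsilon}}c_n\chi(n)$ with $c_n$ independent of $q$. Then $\langle F\rangle_2^2\ll\epsilon^{-1}(\log\log Q)\|F\|_2^2$.
\end{lemma}

\begin{proof}
Put $R=Q^{2-2\epsilon}$. Using Gauss sums, $\E_q|F|^2\ll Q^{-1}\sum_{b=1}^{q-1}|\sum_nc_ne(bn/q)|^2$. By the large sieve for $R^{-1}$-spaced points, it suffices to show that every real $\alpha$ is within $1/R$ of
\[
\ll\frac{Q^2\log\log Q}{\epsilon R\log Q}
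\]
fractions $b/q$ with $q\in(Q,2Q]$ prime and $q\nmid b$.

Write $\alpha=u/r+\delta$ with $(u,r)=1$, $r\le\sqrt R$ and $|\delta|\le1/(r\sqrt R)$, and put $\delta_1=\max(|\delta|,1/R)$. The integer $k=br-uq$ is nonzero since $r<q$. It satisfies $|k/(qr)-\delta|\le1/R$, so $|k|\le4\delta_1rQ$. Given $k$, the prime $q$ determines $b$, lies in one class modulo $r$, and lies in an interval of length $4Q/(R\delta_1)\ge rQ^\epsilon$. By the Brun--Titchmarsh theorem there are $\ll Q/(R\delta_1\varphi(r)\epsilon\log Q)$ such primes. Sum over $k$ and use $r/\varphi(r)\ll\log\log Q$.
\end{proof}

From now on put
\[
\epsilon=T^{-4},\qquad z=Q^{1/T^6},\qquad w=\epsilon\log Q=T^2\log z,
\]
\[
P=\sum_{c_0<p\le z}\frac{\lambda(p)\chi(p)}{\sqrt p},\qquad M_z=E_{\lfloor T\rfloor}(-P).
\]
The polynomial $M_z$ has length at most $Q^\epsilon$, and its coefficients do not depend on $q$. The letter $m$ is reserved for integers whose prime factors are all $\le z$, and $r$ for integers whose prime factors are all $>z$.

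Let $\cL_z(s)=\sum_m\lambda(m)X(m)m^{-1/2-s}$. As $T\ge(\log\log Q)^3$, \eqref{eq:trunc} and \eqref{eq:hoeff} show that $\|e^PM_z\|_k\ll_k1$ and $\|M_z\|_k\le(\log Q)^{O_k(1)}$. For $|\re s|\le1/\log z$, the variable $\log|\cL_z(s)|-\re P$ is a sum of independent terms of mean zero and size $O(p^{-1}+p^{-1/2}\min(1,|s|\log p))$. So \eqref{eq:hoeff} gives
\begin{equation}\label{eq:Lz}
\|\cL_z(s)M_z\|_k\ll_k(2+|s|\log z)^{O_k(1)}\qquad(|\re s|\le1/\log z).
\end{equation}
By Rankin's trick, $\sum_{m>Q^{k\epsilon}}\tau_{2k}(m)^2/m\le e^{-kT^2}(\log Q)^{O_k(1)}$. Hence, whenever $|b_m|\le1$,
\begin{equation}\label{eq:rankin}
\Big\|M_z\sum_{m>Q^\epsilon}\frac{b_m\lambda(m)X(m)}{\sqrt m}\Big\|_k\ll_k(\log Q)^{-10}.
\end{equation}
In particular, $H=\sum_{m\le Q^\epsilon}\lambda(m)\chi(m)/\sqrt m$ satisfies $\|HM_z\|_k\ll_k1$.

For any set $\mathcal P$ of primes, the standard bound for nonnegative multiplicative functions \cite[Theorem 2.14]{MV} gives
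\[
\sum_{\substack{n\le t\\p\mid n\Rightarrow p\in\mathcal P}}\lambda(n)^2\ll\frac t{\log t}\exp\Big(\sum_{p\le t,\ p\in\mathcal P}\frac{\lambda(p)^2}p\Big).
\]
Let $\nu(r)$ count the distinct prime factors of $r$ in $\mathcal J=(Q^{3\epsilon},Q^{1/20}]$. By \eqref{eq:pnt} and partial summation,
\begin{equation}\label{eq:sieve}
\sum_{Q^{1-3\epsilon}<r\le Q^{1+2\epsilon}}\frac{\lambda(r)^2}r\ll T^2,\qquad
\sum_{\substack{Q^{1-3\epsilon}<r\le Q^{1+2\epsilon}\\\nu(r)=0}}\frac{\lambda(r)^2}r\ll\epsilon T^2=T^{-2}.
\end{equation}

\subsection{A decomposition of the central value}

\begin{lemma}\label{lem:split}
There are functions $G,B\ge0$ of $(q,\chi)$ such that
\[
|L_hM_z|\le G+B,\qquad\langle G\rangle_3\ll T^{29},\qquad\langle B\rangle_2^2\ll T^{-1}.
\]
\end{lemma}

\begin{proof}
Fix a smooth non-increasing function $\phi$ with $\phi(t)+\phi(-t)=1$ and $\phi(t)=0$ for $t\ge1$. Put
\[
\phi_v(n)=\phi\Big(\frac{\log(n/Q)-v}w\Big),\qquad A_v=\sum_n\frac{\lambda(n)\chi(n)}{\sqrt n}\phi_v(n).
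\]
Let $\hat q=q\sqrt N/(2\pi)$. For every real $u$, \cite[Theorem 5.3]{IK} gives $L_h=\Sigma(u)+\varepsilon(h\otimes\chi)\overline{\Sigma(-u)}$, where $|\varepsilon(h\otimes\chi)|=1$ and
\[
\Sigma(u)=\frac1{\Gamma(\kappa/2)}\int_0^\infty\sum_{n\le t\hat qe^u}\frac{\lambda(n)\chi(n)}{\sqrt n}\,e^{-t}t^{\kappa/2}\frac{dt}t.
\]
Integrate this identity against the even probability density $-\phi'(u/w)/w$, and substitute $e^v=t\hat q/Q$. We obtain
\[
|L_hM_z|\ll\int_{\mathbb R}|A_vM_z|\exp\big(\kappa v/2-e^v/\sqrt N\big)\,dv.
\]
Note that $w\ge(\log Q)^{3/5}$. The range $v>w$ trivially contributes $O(1/Q)$. By Lemma \ref{lem:wolke}, the range $v<-w$ has $\langle\cdot\rangle_2$ norm $\ll e^{-w}(\log Q)^{O(1)}$. We put both into $B$. By Minkowski's inequality it remains to decompose $A_vM_z$ uniformly for $|v|\le w$. For such $v$ we have $\phi_v(n)=1$ if $n\le Q^{1-2\epsilon}$, and $\phi_v(n)=0$ if $n\ge Q^{1+2\epsilon}$.

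We first separate the small primes. Let $A^\flat=\sum_r\lambda(r)\chi(r)\phi_v(r)/\sqrt r$. Then
\[
(A_v-HA^\flat)M_z=\sum_{r\le Q^{1+2\epsilon}}\frac{\lambda(r)\chi(r)}{\sqrt r}C_r,
\]
where
\[
C_r=M_z\Big(\sum_m\frac{\lambda(m)\chi(m)}{\sqrt m}\phi_v(mr)-H\phi_v(r)\Big).
\]
If $r\le Q^{1-3\epsilon}$, the terms with $m\le Q^\epsilon$ cancel, and $\|C_r\|_2\ll(\log Q)^{-10}$ by \eqref{eq:rankin}. For larger $r$ we may replace $H$ by $\cL_z(0)$ in the model, with the same error. Write $\phi'(t)=\int\Psi(\xi)e^{-i\xi t}d\xi$ with $\Psi$ a Schwartz function, and put $t_r=(\log(r/Q)-v)/w$. Then
\[
\sum_m\frac{\lambda(m)X(m)}{\sqrt m}\big(\phi_v(mr)-\phi_v(r)\big)=-\frac1w\int_0^1\!\!\int_{\mathbb R}\Psi(\xi)e^{-i\xi t_r}\cL_z'\Big(\frac{iu\xi}w\Big)d\xi\,du.
\]
Cauchy's formula on circles of radius $1/\log z$ and \eqref{eq:Lz} now give $\|C_r\|_2\ll(\log z)/w=T^{-2}$. In the model the terms with different $r$ are orthogonal, so \eqref{eq:sieve} yields
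\begin{equation}\label{eq:B1}
\|(A_v-HA^\flat)M_z\|_2^2=\sum_r\frac{\lambda(r)^2}r\|C_r\|_2^2\ll T^{-2}.
\end{equation}

Next we extract a prime from $\mathcal J$. Let $A'$ consist of the terms of $A^\flat$ with $\nu(r)=0$ and $r\le Q^{1-\epsilon}$, and let
\[
A''=\sum_{p\in\mathcal J}\ \sum_{r\le Q^{1-\epsilon}}\frac{\lambda(p)\lambda(r)\chi(pr)}{\sqrt{pr}\,(1+\nu(r))}\phi_v(pr).
\]
The restriction on $r$ in $A''$ is implied by the support of $\phi_v$. Thus $A''$ and $A^\flat$ have the same coefficient at every $n$ with $\nu(n)\ge1$, unless $p^2\mid n$ for some $p\in\mathcal J$. In that case both coefficients are $O(\tau(n)^2/\sqrt n)$. Together with \eqref{eq:sieve} this shows that
\begin{equation}\label{eq:B2}
\|A^\flat-A'-A''\|_2^2\ll T^{-2}+Q^{-3\epsilon}(\log Q)^{16}\ll T^{-2}.
\end{equation}
Put $G_v=(A'+A'')HM_z$ and $B_v=A_vM_z-G_v$. In the model $HM_z$ is independent of the polynomial in \eqref{eq:B2}. So \eqref{eq:B1} and \eqref{eq:B2} give $\|B_v\|_2^2\ll T^{-2}$. As $B_v$ has length at most $Q^{3/2}$, Lemma \ref{lem:wolke} with $\frac14$ in place of $\epsilon$ gives $\langle B_v\rangle_2^2\ll T^{-2}\log\log Q\le T^{-1}$.

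It remains to bound $G_v$. Let $F=\sum_{r\le Q^{1-\epsilon}}b_r\lambda(r)\chi(r)/\sqrt r$, where $|b_r|\le1$ and $b_r$ is independent of $q$. Lemma \ref{lem:wolke} applied to $F^2$ gives
\[
\langle F\rangle_4^4\ll T^5\sum_{r\le Q^2}\frac{\tau_4(r)^2}r\ll T^5\Big(\frac{\log Q}{\log z}\Big)^{16}=T^{101}.
\]
Let $F_1$ be either $1$ or $\sum_{p\in\mathcal J}\lambda(p)\chi(p)p^{-1/2-it}$ with $t$ real. Then $(F_1HM_z)^6$ has length less than $Q$. By orthogonality, independence and \eqref{eq:mom}, $\langle F_1HM_z\rangle_{12}\ll\|F_1\|_{12}\ll T$. Since $\frac13=\frac14+\frac1{12}$, H\"older's inequality gives $\langle FF_1HM_z\rangle_3\ll T^{27}$. This covers $A'$.

For $A''$ we separate the variables. The compactly supported function $\phi(\frac{t-1}\epsilon-\frac vw)\phi(-t-1)$ and its derivative have $L^2$ norm $O(\epsilon^{-1/2})$. By Fourier inversion at $t=\log n/\log Q$, we get $\phi_v(n)=\int\Psi_1(\xi)n^{-i\xi/\log Q}d\xi$ for all $n\ge1$, with $\int|\Psi_1|\ll\epsilon^{-1/2}=T^2$. So $A''$ is an integral of products $FF_1$ against $\Psi_1$, and $\langle G_v\rangle_3\ll T^{29}$.
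\end{proof}

\subsection{Comparison of the mollifiers}

\begin{lemma}\label{lem:compare}
Let $\mathcal E=\{\cN_h>T^{1/2}|M_z|^2\}$. There is an absolute constant $c_1>0$ such that $\E_q(\omega\one_{\mathcal E})\ll T^{-c_1}$ for every prime $q\in(Q,2Q]$.
\end{lemma}

\begin{proof}
Call $\E_q(\omega\one_{\mathcal A})$ the mass of $\mathcal A$. By Lemma \ref{lem:dom}, $\E_q(\omega D)\ll\|D\|_2$ for short $D\ge0$. In particular, if $F=\sum_pb_p\chi(p)$ and $|F|^{2n}$ is short, then \eqref{eq:mom} shows that $\{|F|>t\}$ has mass
\begin{equation}\label{eq:cheb}
\ll\Big(2nt^{-2}\sum_p|b_p|^2\Big)^n.
\end{equation}
Put $k=\log T$, and let $j_0$ be the largest index with $\theta_{j_0}\le k^{-2}$. The range of $T$ ensures that $0\le j_0<J$, that $J-j_0\ll\log k$, and that $z\le q^{\theta_{j_0}}$. We discard four sets.

\begin{enumerate}
\item The set where $\prod_{j>j_0}\cN_{h,j}>T^{1/8}$. By \eqref{eq:Nj} and \eqref{eq:hoeff}, $\|\cN_{h,j}\|_2\ll1$ for $j\ge1$. So the product has $L^2$ norm $k^{O(1)}$, and the mass is $O(T^{-1/9})$.
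\item The set where $|P_{h,j}|>\ell_j/60$ for some $j\le j_0$. Here $\ell_j\ge k^{3/2}$, and \eqref{eq:cheb} with $n=\ell_j$ gives mass $\ll\sum_{j\le j_0}e^{-\ell_j}\ll1/T$.
\item The set where $|P|>T/20$. Taking $n=1$ gives mass $O(1/T)$.
\item The set where $|\sum_{j\le j_0}P_{h,j}-P|>k/10$. For this prime sum $\sum_p|b_p|^2\le Ck$, with $C\ge1$ absolute. We may take $n=\lfloor k/(200eC)\rfloor$, because $n\theta_{j_0}\le1/k$. The mass is $\ll e^{-n}\ll T^{-1/(200eC)}$.
\end{enumerate}

Outside these sets, \eqref{eq:Nj} and \eqref{eq:trunc} give
\[
\cN_h\ll T^{1/8}\exp\Big(-2\sum_{j\le j_0}S_{h,j}\Big)\le T^{1/8+1/5}e^{-2\re P}\ll T^{1/3}|M_z|^2.
\]
So for large $Q$ the four sets cover $\mathcal E$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tail}}
By Lemma \ref{lem:compare}, the characters in $\mathcal E$ contribute $O(T^{-c_1})$. For the others, Lemma \ref{lem:split} gives $V_h\le T^{1/4}(G+B)$. If $G\le B$, then $V_h^2\le4T^{1/2}B^2$. If $G>B$ and $V_h>T^{100}$, then $V_h^2\le T^{-100}V_h^3\le8T^{-99}G^3$. Therefore
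\[
\E_Q\big(V_h^2\one_{V_h>T^{100}}\big)\ll T^{-c_1}+T^{-1/2}+T^{-12},
\]
and we may take $c=\min(c_1,\frac12)$. \qed

\end{document}
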